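\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\fg}{\mf g}\newcommand{\fk}{\mf k}\newcommand{\fl}{\mf l}
\newcommand{\fh}{\mf h}\newcommand{\fn}{\mf n}\newcommand{\fz}{\mf z}
\newcommand{\fm}{\mf m}\newcommand{\fu}{\mf u}\newcommand{\fa}{\mf a}
\newcommand{\fb}{\mf b}\newcommand{\gl}{\mf{gl}}\newcommand{\osp}{\mf{osp}}
\newcommand{\cO}{\mathcal O}\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cN}{\mathcal N}\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\V}{\mathbb V}
\newcommand{\la}{\lambda}\newcommand{\ov}{\overline}
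\newcommand{\oa}{{\bar 0}}\newcommand{\ob}{{\bar 1}}
\newcommand{\gr}{{\mathrm{gr}}}\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Whittaker categories at arbitrary weights]{Whittaker categories, periodic functions and Serre quotients for Lie superalgebras at arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Backelin functor $\Gamma_\zeta$ for every quasireductive Lie superalgebra, every character $\zeta$ and all complex weights. The tool is an action of periodic functions on Whittaker modules. We show that $\Gamma_\zeta$ identifies a Serre quotient of the thick category $\cO$ with a base change of the whole Whittaker category. On each natural summand of the BGG category, $\Gamma_\zeta$ is a Serre quotient functor followed by a Galois covering, whose group we compute. This group is always trivial for the general linear, ortho-symplectic, exceptional, queer and periplectic Lie superalgebras, but not for $\mf{psl}(n|n)$ with $n\geq3$. We classify the simple Whittaker modules, stratify the target of $\Gamma_\zeta$, and show that it need not be properly stratified. Finally, we extend the categorification of $q$-symmetrized Fock spaces to all weights of $\gl(m|n)$.
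\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textbf{MSC 2020:} 17B10, 17B55

\noindent\textbf{Keywords:} Lie superalgebra, Whittaker module, Backelin functor, Serre quotient, stratified category, Fock space.

\section{Introduction}

\subsection{Background}
Let $\fk=\fn^-\oplus\fh\oplus\fn$ be a complex reductive Lie algebra and $\zeta$ a character of $\fn$. The simple roots on which $\zeta$ is non-zero determine a Levi subalgebra $\fl$ with Weyl group $W_\zeta$. Kostant \cite{Ko} described the category $\cN(\zeta)$ of Whittaker modules in the non-singular case $\fl=\fk$. For general $\zeta$, the simple objects were classified by McDowell \cite{Mc} and by Mili\v{c}i\'c and Soergel \cite{MS}. Backelin \cite{B} computed the multiplicities in standard Whittaker modules by means of an exact functor $\Gamma_\zeta:\cO\to\cN(\zeta)$. Arias and Backelin \cite{AB} proved that it is a quotient functor on a regular integral block.

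\subsection{Whittaker modules for Lie superalgebras}
Chen \cite{Ch} extended $\Gamma_\zeta$ to a quasireductive Lie superalgebra $\fg$ with even part $\fk$. Our starting point is the work of Chen, Cheng and Mazorchuk \cite{CCM}. For $\fg$ of type I, they proved that $\Gamma_\zeta$ is a Serre quotient functor from the \emph{integral} part of $\cO$ onto a certain category of Whittaker modules. This category is properly stratified under the \emph{Levi condition} that $\fl$ is a Levi subalgebra of $\fg$, and not just of $\fk$. For $\gl(m|n)$ it categorifies a $q$-symmetrized Fock space. The quotient property for $\gl(m|n)$ and non-singular $\zeta$ goes back to Brundan and Goodwin \cite{BG}.

Chen and Cheng \cite{CC1} carried these results beyond type I, for integral weights and under the Levi condition. Under that condition they also showed, for all weights, that $\Gamma_\zeta$ sends simple modules to simple modules or zero. In \cite{CC2} they proved this last statement for basic classical $\fg$ without the Levi condition in two situations: for strongly typical blocks, and for weights congruent, modulo integral weights, to a dominant weight with stabilizer $W_\zeta$. They also obtained the quotient property for non-singular $\zeta$ and integral weights, including the strange series. Standard Whittaker modules for $\mf q(n)$ are studied in \cite{CC3}, and blocks of $\cN(\zeta)$ under the Levi condition in \cite{CW}.

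The proof of the quotient property in \cite{CCM}, and the definition of the target category, use Harish-Chandra bimodules and an auxiliary singular weight. For a non-integral coset, that weight would have to be fixed by the integral Weyl group of $\fl$, and such a weight need not exist. For example, take $\fl=\mf{sp}(4)$ and $\la+\rho=(\hf,\hf)$. The integral Weyl group has rank two, so it fixes only the integral weight $-\rho$.

\subsection{Goals}
We remove the restrictions on $\fg$, on $\zeta$ and on the weights. Let $Q$ be the root lattice of $\fk$, let $\cB$ be the ring of regular functions on $T=\fh^*/Q$, and put $\cA=\cB^{W_\zeta}$. The ring $\cA$ acts on every Whittaker module through the completed center of $U(\fl)$. Our main result, Theorem~\ref{thm:main}, states that $\Gamma_\zeta$ induces an equivalence
\[
\hO/\ker\Gamma_\zeta\;\cong\;\{\text{Whittaker modules with an extension of the $\cA$-action to $\cB$}\},
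\]
where $\hO$ is the thick category $\cO$. The whole of $\cN(\zeta)$ is recovered by descent (Corollary~\ref{cor:descent}). The theorem holds for any finite-dimensional Lie superalgebra with a reductive subalgebra $\fk$ acting semisimply, so it also covers the Cartan types.

This gives an intrinsic definition of the target of $\Gamma_\zeta$ on $\cO$. It is the category $\cW(\zeta)$ of Whittaker modules on which $\cA$ is diagonalizable. Decompose $\cO$ into summands $\cO_c$ according to weights and parities. In Theorem~\ref{thm:cover} we show that $\Gamma_\zeta:\cO_c\to\cW_c$ is a Serre quotient functor followed by a Galois covering with an explicit finite abelian group $R_c$. All these groups are trivial if and only if
\begin{equation}\label{eq:criterion}
Q^\ev\cap\C\Pi_\zeta=\Z\Pi_\zeta .
\end{equation}
Here $\Pi_\zeta$ is the set of simple roots of $\fl$, and $Q^\ev$ is the group generated by the weights of $\fg_\oa$ and of $\fg_\ob\otimes\fg_\ob$. Consequently the quotient theorem of \cite{CCM} holds on every $\cO_c$, for every $\zeta$, for
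\begin{equation}\label{eq:list}
\gl(m|n),\ \ \mf{sl}(m|n)\ (m\ne n),\ \ \osp(m|2n),\ \ D(2,1;\alpha),\ \ G(3),\ \ F(4),\ \ \mf{pe}(n),\ \ \mf q(n),\ \ \mf{psq}(n).
\end{equation}
It is false in general, even on a single block of a type I superalgebra under the Levi condition (Example~\ref{ex:psl}). We also classify the simple Whittaker modules (Theorem~\ref{thm:simple}). In particular, for every simple quasireductive Lie superalgebra, $\Gamma_\zeta$ sends each simple module to a simple module or zero.

For quasireductive $\fg$, the category $\cW(\zeta)$ is always stratified by Frobenius categories. Under the Levi condition it is properly stratified at all weights (Theorem~\ref{thm:strat}). This condition cannot be omitted (Proposition~\ref{prop:osp}), although we do not determine all cases in which the conclusion holds without it. Finally, Theorem~\ref{thm:fock} extends the categorification of \cite{CCM} to all complex weights of $\gl(m|n)$.

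Several ideas come from earlier work. The essential input is Soergel's Endomorphismensatz \cite{So}. When $\fg=\fl$, our main theorem amounts to a deformed version of it, combined with \cite{Ko,B}, and we claim no novelty in that case. Descent along the quotient of $\fh^*$ by the affine Weyl group appears, for non-degenerate Whittaker $\mathcal D$-modules, in the work of Ginzburg \cite{Gi}, Lonergan \cite{Lon} and Gannon \cite{Gan}. For Lie algebras, Losev \cite{Lo} constructed quotient functors from parabolic category $\cO$ to equivariant modules over $W$-algebras. Our gradings play a role similar to his equivariant structures.

\subsection{Structure of the paper}
Section~\ref{s:prel} fixes notation and lists the results we quote. Section~\ref{s:per} introduces the action of periodic functions and treats the Levi subalgebra $\fl$. The main equivalence is proved in Section~\ref{s:equiv}. Section~\ref{s:O} deals with the BGG category and with simple modules, Section~\ref{s:strat} with stratifications, and Section~\ref{s:fock} with categorification.

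\section{Preliminaries}\label{s:prel}

\subsection{}
Throughout, $\fg$ is a finite-dimensional complex Lie superalgebra and $\fk\subseteq\fg_\oa$ is a reductive subalgebra acting semisimply on $\fg$. When $\fk=\fg_\oa$ we say that $\fg$ is \emph{quasireductive}. Modules are $\Z_2$-graded, homomorphisms are even, and $[1]$ is the change of parity.

Fix a triangular decomposition $\fk=\fn^-\oplus\fh\oplus\fn$. The simple roots $\Pi$, the root lattice $Q$, the Weyl group $W$ and the Weyl vector $\rho$ all refer to $\fk$. Put $w\cdot\la=w(\la+\rho)-\rho$. Fix a character $\zeta$ of $\fn$, and let $\Pi_\zeta$ be the set of simple roots on whose root spaces $\zeta\neq0$. Let $\fl\supseteq\fh$ be the corresponding Levi subalgebra of $\fk$, with Weyl group $W_\zeta$ and center $\fz$, and put $\fn_\fl=\fn\cap\fl$. We regard the center $Z$ of $U(\fl)$ as the algebra of polynomial functions on $\fh^*$ invariant under the dot-action of $W_\zeta$. Evaluation at $\la$ is the central character $\chi_\la$.

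We call $\la$ \emph{antidominant} if $\langle\la+\rho,\alpha^\vee\rangle\notin\Z_{>0}$ for all positive roots $\alpha$ of $\fl$. Let $W_\la\subseteq W_{[\la]}$ be the stabilizers in $W_\zeta$ of $\la$ and of $\la+Q$ under the dot-action, and put $d_\la=|W_{[\la]}:W_\la|$. Both groups are generated by reflections. The orbit $W_{[\la]}\cdot\la=(W_\zeta\cdot\la)\cap(\la+Q)$ contains exactly one antidominant weight; see \cite[Sections 3.4, 3.5]{Hu}.

\subsection{}
Let $J$ be the kernel of $\zeta:U(\fn)\to\C$. The category $\cN(\zeta)$ consists of the $\fg$-modules which are finitely generated over $\fk$ and locally finite over the center of $U(\fk)$, and in which every vector is killed by a power of $J$. The thick category $\cO$ is $\hO=\cN(0)$, and $\cO\subseteq\hO$ is the subcategory of weight modules. For quasireductive $\fg$ these are the usual categories. We write $\cO(\fl)$, $\cN_\fl(\zeta)$, $L_\fl(\la)$, $P_\fl(\la)$ and so on for the categories and the simple and projective modules of $\fl$, and similarly for $\fk$.

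We use the following facts from \cite{Mc,MS}. The category $\cN_\fk(\zeta)$ is closed under subquotients, extensions and tensoring with finite-dimensional modules. Its objects have finite length, so its $\Hom$-spaces are finite-dimensional. Every $V\in\cN_\fk(\zeta)$ is the direct sum of its generalized $\fz$-weight spaces $V^\theta$, and $V^\theta\in\cN_\fl(\zeta)$. The standard Whittaker module $M(\la,\zeta)$ is parabolically induced from the simple object of $\cN_\fl(\zeta)$ with central character $\chi_\la$. It has a simple top $L(\la,\zeta)$, and this parametrizes the simple objects, up to parity, by the orbits $W_\zeta\cdot\la$.

By Kostant's theorem \cite{Ko}, the functor $\Wh$ of Whittaker vectors is an equivalence from $\cN_\fl(\zeta)$ to the category of finite-dimensional $Z$-modules. By Soergel's theorem \cite[Endomorphismensatz 7]{So}, for every antidominant $\la$, integral or not,
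\begin{equation}\label{eq:soergel}
Z\to\End P_\fl(\la)\quad\text{is surjective.}
\end{equation}

\subsection{}
For $M\in\hO$, let $\ov M$ be the product of its generalized weight spaces. The \emph{Backelin functor} $\Gamma=\Gamma_\zeta$ takes $M$ to the set of vectors in $\ov M$ killed by a power of $J$. Backelin \cite[Proposition 6.9]{B} proved that $\Gamma$ is exact on $\cO(\fk)$ and that
\begin{equation}\label{eq:backelin}
\Gamma M_\fk(\la)\cong M(\la,\zeta),\qquad
\Gamma L_\fk(\la)\cong\begin{cases}L(\la,\zeta),&\text{if $\la$ is antidominant,}\\0,&\text{otherwise.}\end{cases}
\end{equation}
The functor is also exact on $\hO$. Indeed, the graded dual $M^\vee$ is a finitely generated right $U(\fn)$-module, we have $\Gamma M=\varinjlim(M^\vee/M^\vee J^j)^*$, and $J$ has the Artin--Rees property because $\fn$ is nilpotent.

For a finite-dimensional semisimple $\fk$-module $E$ we have $\Gamma(E\otimes M)=E\otimes\Gamma M$, since $\fn$ acts nilpotently on $E$ and on $E^*$. Thus $\Gamma$ is a functor $\hO\to\cN(\zeta)$, and the action map $\fg\otimes\Gamma M\to\Gamma M$ is the image under $\Gamma$ of the action map of $M$. Moreover,
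\begin{equation}\label{eq:levi}
\Gamma M=\bigoplus_{\theta\in\fz^*}\Gamma(M^\theta),
\end{equation}
where the functor on the right is that of $\fl$. The inclusion $\supseteq$ holds because the $\fz$-weights of $M$ are bounded above. The inclusion $\subseteq$ holds because $\Gamma M$ is locally finite over $\fz$.

\subsection{}
An exact functor $F:\mathcal C\to\mathcal D$ of abelian categories is a \emph{Serre quotient functor} if it induces an equivalence $\mathcal C/\ker F\to\mathcal D$. This is the case whenever $F$ has a left adjoint with invertible unit, by the dual of \cite[III.2, Proposition 5]{Ga}. For categories of finite length, such a functor takes the projective cover of a simple object $L\notin\ker F$ to the projective cover of the simple object $FL$.

\section{Periodic functions and Whittaker modules}\label{s:per}

\subsection{The central action}
Let $\cB$ be the algebra of functions on $\fh^*$ generated by the center of $\fk$ and by the exponentials $e^{2\pi i\gamma}$, where $\gamma$ is a coweight of $[\fk,\fk]$. It is the coordinate ring of $T=\fh^*/Q$, a product of a vector space and a torus. Put $\cA=\cB^{W_\zeta}$. Since $w\cdot\la\equiv w\la$ modulo $Q$, the functions in $\cA$ are also invariant under the dot-action.

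Write $f^\beta(\la)=f(\la+\beta)$. If $\beta$ is a weight of a finite-dimensional $\fl$-module, then $W_\zeta$ fixes $\beta+Q$. In that case the automorphism $f\mapsto f^\beta$ of $\cB$ commutes with $W_\zeta$.

Let $S$ be the ring of formal power series at $0\in\fh^*$, with maximal ideal $\fa$. Taking the Taylor series of $f^\la$ identifies the completions of $\cB$, $Z$ and $\cA$, at the points determined by $\la$, with
\begin{equation}\label{eq:completions}
S\supseteq S^{W_\la}\supseteq S^{W_{[\la]}},
\end{equation}
respectively. So $\cB$ acts, through $\fh$, on every locally $\fh$-finite module. Likewise $\cA$ acts on every locally $Z$-finite $\fl$-module: on the generalized $\chi_\la$-eigenspace, $f$ acts by its image in $S^{W_\la}$. By dot-invariance this does not depend on the choice of $\la$. We call it the \emph{central action}. It commutes with all homomorphisms of $\fl$-modules.

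\begin{lem}\label{lem:key}
On $M\in\hO(\fl)$, the central action of $\cA$ coincides with its action through $\fh$.
\end{lem}

\begin{proof}
Let $v\in M$ be a generalized eigenvector for $\fh$ and $Z$, with eigenvalues $\la$ and $\chi$. Choose $j$ with $\fn_\fl^jv=0$, and let $N$ be the set of sums of fewer than $j$ positive roots of $\fl$. For $\nu\in N$, let $I_\nu$ be the kernel of
\[
U(\fh)\otimes Z\to U(\fh),\qquad p\otimes z\mapsto pz^\nu,
\]
and put $I=\bigcap_{\nu\in N} I_\nu$.

We claim that $Iv=0$. It suffices to show that $I$ kills the generator $u$ of $F=U(\fl)/U(\fl)\fn_\fl^j$, which is a free right $U(\fh)$-module. The specialization of $F$ at $\mu\in\fh^*$ has a Verma flag with highest weights in $\mu+N$, and the image of $u$ has weight $\mu$. For a Zariski dense set of $\mu$, the characters $\chi_{\mu+\nu}$ are pairwise distinct. The specialization is then a direct sum of Verma modules, so $I$ kills the image of $u$. By freeness, $Iu=0$.

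Let $\mathcal R$ be the completion of $U(\fh)\otimes Z$ at $(\la,\chi)$, and let $f\in\cA$. The difference of the two actions of $f$ on $v$ is given by $g=f\otimes1-1\otimes f\in\mathcal R$. The ring $\mathcal R/I_\nu\mathcal R$ is zero unless $\chi=\chi_{\la+\nu}$. In that case it is $S$, and $g$ maps to $f^\la-f^{\la+\nu}$, which vanishes since $\nu\in Q$. As completion is flat, $g\in\bigcap I_\nu\mathcal R=I\mathcal R$. Hence $gv=0$.
\end{proof}

\subsection{Monodromy structures}
A \emph{monodromy structure} on $V\in\cN(\zeta)$ is an action of $\cB$ by even operators which extends the central action of $\cA$ and satisfies
\begin{equation}\label{eq:comm}
f(xv)=x(f^\beta v)\qquad\text{for $f\in\cB$, $v\in V$ and $x\in\fg$ of weight $\beta$.}
\end{equation}
Let $\cN(\zeta)^\cB$ be the category of Whittaker modules with a monodromy structure, where morphisms commute with $\fg$ and $\cB$. We define $\cN_\fl(\zeta)^\cB$ using the same algebra $\cB$. For $M\in\hO$, the action of $\cB$ through $\fh$ satisfies \eqref{eq:comm} and passes to $\Gamma M$. It is a monodromy structure by Lemma~\ref{lem:key} and \eqref{eq:levi}. So $\Gamma$ lifts to an exact functor
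\[
\Gamma^\cB:\hO\to\cN(\zeta)^\cB .
\]

On objects of either category $\cB$ commutes with $\fk$, and so acts through a finite-dimensional algebra. By \eqref{eq:completions}, the ring $S$ acts on each generalized eigenspace of $\cB$. By \eqref{eq:comm}, the resulting action of $S$ commutes with $\fg$. A module has \emph{level $k$} if it is killed by $\fa^k$. Every object has level $k$ for large $k$, and $\cO$ is the level one part of $\hO$.

\subsection{The Levi subalgebra}
For $\la\in\fh^*$ and $k\ge1$, consider the local algebras
\[
B^k_\la=(S/\fa^k)\otimes_{S^{W_{[\la]}}}S^{W_\la},\qquad C_\la=B^1_\la .
\]
By Chevalley's theorem, $S^{W_\la}$ and $S^{W_{[\la]}}$ are power series rings in $\dim\fh$ variables, and the first is free of rank $d_\la$ over the second. Hence $\dim B_\la^k=d_\la\dim S/\fa^k$. The algebra $C_\la$ is an Artinian complete intersection, so it is self-injective with simple socle.

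\begin{prop}\label{prop:levi}
For antidominant $\la$, the module $L_\fl(\la)$ has a projective cover $P^k(\la)$ in the level $k$ part of $\hO(\fl)$. Up to parity, the modules $\Gamma P^k(\la)$ are the projective covers of all the simple objects in the level $k$ part of $\cN_\fl(\zeta)^\cB$. For $N\in\hO(\fl)$ of level $k$, the map
\[
\Hom_\fl(P^k(\la),N)\to\Hom_{\fl,\cB}(\Gamma P^k(\la),\Gamma N)
\]
is bijective.
\end{prop}

\begin{proof}
We may work with purely even modules. By Kostant's theorem, $\Wh$ identifies $\cN_\fl(\zeta)^\cB$ with the category of finite-dimensional $\cB\otimes Z$-modules on which the two actions of $\cA$ agree. A joint eigenvalue on such a module is a pair $(t,\chi_\mu)$ with $t\in W_\zeta(\mu+Q)$. It therefore equals $(\la+Q,\chi_\la)$ for a unique antidominant $\la$. So the level $k$ part is the direct sum, over antidominant $\la$, of the categories of finite-dimensional $B^k_\la$-modules. Put $\V=\Wh\circ\Gamma$. By \eqref{eq:backelin}, $\V L_\fl(\la)$ is the simple $B_\la^k$-module if $\la$ is antidominant, and is zero otherwise.

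Let $\la$ be antidominant and $P=P_\fl(\la)$. The only antidominant composition factor of $P$ is $L_\fl(\la)$. By BGG reciprocity, its multiplicity is $d_\la=\dim\End P$. So $\V P$ is a $C_\la$-module of dimension $d_\la$. The functor $\V$ is injective on $\End P$, because it kills no non-zero quotient of $P$. By \eqref{eq:soergel}, the image of $Z$ in $\End_\C(\V P)$ then has dimension $d_\la$, so $C_\la$ acts faithfully. A vector not killed by the socle of $C_\la$ generates a free submodule. Thus $\V P\cong C_\la$.

Let $\fa_\la\subset U(\fh)$ be the maximal ideal of $\la$. For large $j$, consider the generalized $\chi_\la$-eigenspace of
\[
U(\fl)/U(\fl)\fn_\fl^j\otimes_{U(\fh)}U(\fh)/\fa_\la^k .
\]
On modules of level $k$, it represents the exact functor which takes the generalized $\la$-weight space of the generalized $\chi_\la$-eigenspace. So it is projective, and one of its summands is a projective cover $P^k(\la)$ of $L_\fl(\la)$. By the PBW theorem, $P^k(\la)$ is free over $S/\fa^k$. Its largest quotient in $\cO(\fl)$ is $P^k(\la)/\fa P^k(\la)$, which is therefore isomorphic to $P$.

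By exactness, $\V P^k(\la)$ is a $B_\la^k$-module of dimension $d_\la\dim S/\fa^k$, whose reduction modulo $\fa$ is the cyclic module $\V P$. By Nakayama's lemma, $\V P^k(\la)\cong B^k_\la$.

Finally, the map on $\Hom$-spaces is injective because $\Gamma$ kills no non-zero quotient of $P^k(\la)$. Both spaces have dimension $[N:L_\fl(\la)]$.
\end{proof}

\section{Equivalence of categories}\label{s:equiv}

\subsection{The quotient theorem}
We pass from $\fl$ to $\fg$ by viewing a $\fg$-module as an $\fl$-module with an action map, and lifting that map.

\begin{thm}\label{thm:main}
The functor $\Gamma^\cB:\hO\to\cN(\zeta)^\cB$ is a Serre quotient functor. So is its restriction to the level $k$ parts, for every $k\geq1$.
\end{thm}

\begin{proof}
Fix $k$. Let $\mathcal C$ be the category of $\fl$-modules $M=\bigoplus_\theta M^\theta$ such that each $M^\theta$ lies in $\hO(\fl)$ and has level $k$. Define $\Gamma$ on $\mathcal C$ by \eqref{eq:levi}. Call $M\in\mathcal C$ \emph{presentable} if each $M^\theta$ is the cokernel of a map between finite sums of modules $P^k(\la)$ and $P^k(\la)[1]$, with $\la$ antidominant. We make three observations.

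\smallskip
(a) \emph{If $M$ is presentable and $N\in\mathcal C$, then $\Hom_\fl(M,N)\to\Hom_{\fl,\cB}(\Gamma M,\Gamma N)$ is bijective.} This follows from Proposition~\ref{prop:levi} and the exactness of $\Gamma$.

(b) \emph{Every $V\in\cN(\zeta)^\cB$ of level $k$ is isomorphic, over $\fl$ and $\cB$, to $\Gamma M$ for a presentable $M$ with the same $\fz$-weights.} Indeed, present each non-zero $V^\theta$ by the projectives of Proposition~\ref{prop:levi}. Lift the map between them by (a), and let $M^\theta$ be the cokernel.

(c) \emph{If $E$ is a finite-dimensional semisimple $\fl$-module and $M$ is presentable, then $E\otimes M$ is presentable.} The right adjoint $E^*\otimes-$ of $E\otimes-$ is exact and preserves $\ker\Gamma$. Hence $E\otimes P^k(\la)$ is projective in level $k$, and all its simple quotients are antidominant.

\smallskip
On $\Gamma(E\otimes M)=E\otimes\Gamma M$, the algebra $\cB$ acts by
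\begin{equation}\label{eq:tensor}
f(e\otimes v)=e\otimes f^\beta v,\qquad\text{for $e$ of weight $\beta$.}
\end{equation}

Now take $V$ and $M$ as in (b), and identify $V$ with $\Gamma M$. By \eqref{eq:comm} and \eqref{eq:tensor}, the action map $\fg\otimes V\to V$ commutes with $\fl$ and $\cB$. By (a) and (c), it equals $\Gamma(a)$ for a unique $\fl$-homomorphism $a:\fg\otimes M\to M$. We need $a$ to extend the given action of $\fl$ and to respect the bracket. These are equalities between $\fl$-homomorphisms $\fl\otimes M\to M$ and $\fg\otimes\fg\otimes M\to M$, respectively. They hold after applying $\Gamma$, so they hold by (a) and (c). Thus $M$ is a $\fg$-module.

We check that $M\in\hO$. It is locally $\fh$-finite, and its $\fz$-weights are those of $V$, so they are bounded above. Hence every vector is killed by a power of $\fn$. Choose finitely many $\theta$ such that the spaces $V^\theta$ generate $V$ over $\fk$. Let $M'\subseteq M$ be the $\fk$-submodule generated by the corresponding $M^\theta$. Then $\Gamma M'=V$, so $\Gamma$ kills the projection $M\to M/M'$. By (a) this projection is zero. So $M$ is finitely generated over $\fk$, whence $M\in\hO$ and $\Gamma^\cB M=V$.

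Let $N\in\hO$ have level $k$. An $\fl$-homomorphism $\varphi:M\to N$ commutes with $\fg$ exactly when the two resulting maps $\fg\otimes M\to N$ agree. By (a) and (c), this happens exactly when $\Gamma\varphi$ commutes with $\fg$. Therefore
\[
\Hom_\fg(M,N)\to\Hom_{\fg,\cB}(V,\Gamma N)
\]
is bijective. The same holds for arbitrary $N\in\hO$, since neither side changes when $N$ is replaced by its submodule killed by $\fa^k$. So $V\mapsto M$ defines a left adjoint of $\Gamma^\cB$ which preserves the level and has invertible unit.
\end{proof}

\subsection{Descent}
The group $W_\zeta$ acts on the category $\cN(\zeta)^\cB$ by twisting the action of $\cB$. An \emph{equivariant object} is an object $U$ with an action of $W_\zeta$ by $\fg$-automorphisms such that $w(fu)=w(f)w(u)$.

\begin{cor}\label{cor:descent}
\begin{enumerate}
\item On every $V\in\cN(\zeta)$, the central action of $\cA$ satisfies \eqref{eq:comm}.
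\item The functor $V\mapsto\cB\otimes_\cA V$ is an equivalence from $\cN(\zeta)$ to the category of those equivariant objects $U$ of $\cN(\zeta)^\cB\cong\hO/\ker\Gamma$ for which $\cB\otimes_\cA U^{W_\zeta}\to U$ is bijective.
\item Every Whittaker module is a direct summand of $\Gamma M$ for some $M\in\hO$.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $\cB$ is finite over $\cA$, and averaging is an $\cA$-linear projection $\cB\to\cA$. So any $Y\in\cN_\fl(\zeta)$ is a summand of $\cB\otimes_\cA Y\in\cN_\fl(\zeta)^\cB$. By Proposition~\ref{prop:levi}, $Y$ is a quotient of $\Gamma P$ for some $P\in\hO(\fl)$. Lemma~\ref{lem:key}, applied to $P$ and $E\otimes P$, shows that the central action on $E\otimes Y$ is given by \eqref{eq:tensor}. Applying this to the $\fl$-homomorphisms $\fg\otimes V^\theta\to V$ gives (1).

By (1), the formula $x(f\otimes v)=f^{-\beta}\otimes xv$, for $x$ of weight $\beta$, makes $\cB\otimes_\cA V$ an equivariant object of $\cN(\zeta)^\cB$. Its submodule of invariants is $V$, and averaging splits the inclusion. This proves (2), and (3) follows from Theorem~\ref{thm:main}.
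\end{proof}

\section{The Backelin functor on the BGG category}\label{s:O}

\subsection{The category $\cW(\zeta)$}
Let $\cW(\zeta)$ be the full subcategory of $\cN(\zeta)$ on which $\cA$ is diagonalizable. By \eqref{eq:completions}, this means that $Z$ acts on each generalized $\chi_\la$-eigenspace through $C_\la$. In particular, the condition depends only on the restriction to $\fl$, and it makes $\fz$ diagonalizable. We have $\cW(0)=\cO$. By Corollary~\ref{cor:descent}(1), the eigenvectors of $\cA$ in any Whittaker module span a submodule. So $\cW(\zeta)$ contains all simple Whittaker modules.

Put $\Xi=T\times\Z_2$. Weight and parity give $\Xi$-gradings on $\fg$ and on the modules in $\cO$. Let $D\subseteq\Xi$ be the subgroup generated by the degrees occurring in $\fg$. The group $W_\zeta$ acts on $\Xi$ through $T$ and fixes $D$ pointwise.

For $V\in\cW(\zeta)$ and $\xi=(t,p)\in\Xi$, let $V_{[\xi]}$ be the space of vectors of parity $p$ on which $\cA$ acts by evaluation at $t$. It depends only on the orbit $W_\zeta\xi$, and $V$ is the direct sum of these spaces over the orbits. An element of $\fg$ of degree $d$ maps $V_{[\xi]}$ to $V_{[\xi+d]}$. A monodromy structure of level one is the same as a $\Xi$-grading of the $\fg$-module $V$ with $V_\xi\subseteq V_{[\xi]}$. We denote the category of such graded modules by $\cW^\gr$. The group $W_\zeta$ acts on it by relabelling degrees:
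\[
(w*V)_{w\xi}=V_\xi .
\]

For a coset $c\in\Xi/D$, let $\cO_c$ and $\cW_c^\gr$ consist of the modules with all degrees in $c$. Let $\cW_c$ consist of the $V\in\cW(\zeta)$ with $V=\sum_{\xi\in c}V_{[\xi]}$. Then $\cO$ is the direct sum of the $\cO_c$. The category $\cW_c$ depends only on the orbit $W_\zeta c$, and $\cW(\zeta)$ is the direct sum over these orbits. For $\xi\in c$, set
\[
R_c=\{w\xi-\xi\mid w\in W_\zeta\}\cap D .
\]
Since $W_\zeta$ fixes $D$, this does not depend on $\xi$. It is the image of the homomorphism $w\mapsto w\xi-\xi$ from the stabilizer of $c$ to $D$, so it is a finite abelian group. Note that $W_\zeta\xi\cap c=\xi+R_c$. For $r=w\xi-\xi\in R_c$, the functor $w*$ on $\cW^\gr_c$ is the shift of degrees by $r$, which we denote by $\langle r\rangle$.

\begin{thm}\label{thm:cover}
\begin{enumerate}
\item The functor $\Gamma^\cB:\cO_c\to\cW_c^\gr$ is a Serre quotient functor. The forgetful functor $\cW_c^\gr\to\cW_c$ is a Galois covering with group $R_c$. That is, every object of $\cW_c$ is a summand of a graded one, and
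\begin{equation}\label{eq:hom}
\Hom_\fg(V,V')=\bigoplus_{r\in R_c}\Hom^\gr_\fg(V\langle r\rangle,V')\qquad\text{for }V,V'\in\cW_c^\gr .
\end{equation}
\item Suppose $\cW_c\ne0$. Then $\Gamma:\cO_c\to\cW_c$ is a Serre quotient functor if and only if $R_c=0$.
\item We have $R_c=0$ for all $c$ if and only if \eqref{eq:criterion} holds.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{thm:main} in level one. The homogeneous components of a homomorphism $V\to V'$ are homomorphisms. The component of degree $d$ maps $V_\xi$ into $V'_{\xi+d}\cap V'_{[\xi]}$, which is zero unless $d\in R_c$. This proves \eqref{eq:hom}.

Given $V\in\cW_c$, put $\widetilde V=\bigoplus_{\xi\in c}V_{[\xi]}e_\xi$, where the $e_\xi$ are formal symbols. Let $x\in\fg$ of degree $d$ act by $x(ve_\xi)=(xv)e_{\xi+d}$. Then $\widetilde V\in\cW^\gr_c$. The map $ve_\xi\mapsto v$ is split by the map sending $v\in V_{[\xi]}$ to $|R_c|^{-1}\sum_{r\in R_c}ve_{\xi+r}$. This proves (1).

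If $R_c=0$, then each $V\in\cW_c$ has the unique grading $V_\xi=V_{[\xi]}$, $\xi\in c$, and so $\cW_c^\gr=\cW_c$. If $0\ne r\in R_c$ and $0\neq V\in\cW_c^\gr$, then the identity map $V\langle r\rangle\to V$ is not graded. So the forgetful functor is not full. This proves (2).

The elements of $D$ of even parity form the group $Q^\ev/Q$. Hence all $R_c$ vanish if and only if $w\la-\la\in Q^\ev$ implies $w\la-\la\in Q$, for all $w\in W_\zeta$ and $\la\in\fh^*$. The differences $w\la-\la$ lie in $\C\Pi_\zeta$. They fill this space, because a Coxeter element of $W_\zeta$ has no non-zero fixed vector in it. Since $Q\cap\C\Pi_\zeta=\Z\Pi_\zeta$, we obtain (3).
\end{proof}

An integral coset $c$ is fixed pointwise by $W_\zeta$, so $R_c=0$. Summing over the integral cosets recovers \cite[Corollary 38]{CCM}. It also shows that the category denoted $\cW(\zeta)$ there is the integral part of ours, since both are the essential image of $\Gamma$.

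\begin{cor}\label{cor:list}
Let $\fg$ be a reductive Lie algebra or one of the superalgebras \eqref{eq:list}, with $\fk=\fg_\oa$. Alternatively, let $\fg$ be $W(n)$ or $H(n)$, with $\fk$ the degree zero component. Then $\Gamma_\zeta:\cO_c\to\cW_c$ is a Serre quotient functor for all $\zeta$ and all $c$. In particular, for $M,L\in\cO_c$ with $L$ simple and $\Gamma L\neq0$, the module $\Gamma L$ is simple and $[\Gamma M:\Gamma L]=[M:L]$.
\end{cor}

\begin{proof}
For a Lie algebra, $Q^\ev=Q$. In each case of \eqref{eq:list}, the odd weights are congruent to $\pm\beta$ modulo $Q$ for a single weight $\beta$. So $2\beta$ generates $Q^\ev/Q$. For $\gl(m|n)$, $\mf{sl}(m|n)$, $\osp(2|2n)$ and $\mf{pe}(n)$, the weight $\beta$ is non-zero on the center of $\fk$. In the other cases $2\beta\in Q$. Either way \eqref{eq:criterion} holds. The weights of $W(n)$ lie in the standard lattice $\Z^n$ of $\gl(n)$, which meets $\C\Pi$ in $Q$. For $H(n)$ we have $Q^\ev=Q$, since even tensor powers of the natural $\mf{so}(n)$-module have their weights in $Q$.
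\end{proof}

The remaining simple quasireductive Lie superalgebras are $\mf{psl}(n|n)$ and $[\mf{pe}(n),\mf{pe}(n)]$. For them $Q^\ev/Q$ is cyclic of order $n/\gcd(n,2)$ and $n/\gcd(n,4)$, respectively. As $\fk$ is semisimple, \eqref{eq:criterion} fails for non-singular $\zeta$ whenever this order exceeds one.

\subsection{Simple Whittaker modules}
Call a simple module $L\in\cO$ \emph{admissible} if $\Gamma L\ne0$. By Theorem~\ref{thm:main}, admissible modules correspond bijectively to the simple objects of $\cW^\gr$. So $W_\zeta$ permutes them by the action $*$. For admissible $L\in\cO_c$, let $R_L\subseteq R_c$ be the group of shifts which fix $\Gamma^\cB L$ up to isomorphism.

\begin{thm}\label{thm:simple}
For admissible $L$, the module $\Gamma L$ is semisimple, and $\End_\fg(\Gamma L)$ is a twisted group algebra of $R_L$. Every simple Whittaker module is a summand of some $\Gamma L$. If $L$ and $L'$ lie in the same $W_\zeta$-orbit, then $\Gamma L\cong\Gamma L'$. Otherwise $\Gamma L$ and $\Gamma L'$ have no common summand.
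\end{thm}

\begin{proof}
Let $V=\Gamma L$ and fix $\xi_0\in c$. Let a character $\chi:D\to\C^\times$ act on $V_\xi$ by $\chi(\xi-\xi_0)$. This operator is semilinear for the automorphism of $\fg$ given by $\chi(d)$ in degree $d$. So it preserves the socle of $V$. As characters separate the points of $D$, the socle is a graded submodule, and hence equals $V$.

By \eqref{eq:hom} and Schur's lemma, $\End_\fg(V)$ has a basis of invertible homogeneous elements indexed by $R_L$. By Theorem~\ref{thm:cover}(1), every simple Whittaker module is a composition factor, and hence a summand, of some $\Gamma L$.

Relabelling degrees does not change the underlying module. Conversely, suppose that $\Gamma L$ and $\Gamma L'$ have a common summand. Then their cosets are conjugate, so we may assume that they are equal. By \eqref{eq:hom}, the two graded modules differ by a shift in $R_c$.
\end{proof}

Thus simple Whittaker modules correspond to pairs consisting of an orbit $W_\zeta*L$ and a simple module over $\End_\fg(\Gamma L)$. In the cases of Corollary~\ref{cor:list} they correspond to the orbits alone.

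\begin{rem}
Suppose that $\fg=\fg_{-1}\oplus\fk\oplus\fg_1$ is of type I. Then $R_L=0$ for all admissible $L$, in agreement with \cite[Theorem 20]{Ch}. Indeed, $L$ is a quotient of a Kac module, which is $\Z$-graded. In each $\Z$-graded composition factor, the $\fg_1$-invariants form a simple $\fk$-module, so the factor is also simple as an ungraded module. Hence $L^{\fg_1}$ is simple. The non-zero space $(\Gamma L)^{\fg_1}=\Gamma(L^{\fg_1})$ therefore lies in a single $\Xi$-degree, and no non-trivial shift fixes it. Together with Corollary~\ref{cor:list}, this shows that $\Gamma L$ is simple or zero for every simple $L$ over every simple quasireductive Lie superalgebra.
\end{rem}

We now make the action $*$ explicit. It turns out to follow the same rule as the star actions of \cite{GG,CM}. Let $\alpha\in\Pi_\zeta$ and $s=s_\alpha$. If the weights in $c$ are integral on $\alpha^\vee$, then $s$ fixes $c$ pointwise and $s*$ is the identity on $\cW_c^\gr$. For a Borel subalgebra $\fb\supseteq\fh\oplus\fn$ of $\fg$, let $L_\fb(\la)$ be the simple module with an even highest weight vector of weight $\la$.

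\begin{prop}\label{prop:star}
Suppose that the weights in $c$ are not integral on $\alpha^\vee$. There is an equivalence $\mathbf S_\alpha:\cO_c\to\cO_{sc}$ with $\Gamma^\cB\mathbf S_\alpha M\cong s*\Gamma^\cB M$. It commutes with restriction to $\fk$, and for $\fg=\fk$ it sends $L_\fk(\mu)$ to $L_\fk(s\cdot\mu)$. If $\fg$ is a direct sum of general linear, ortho-symplectic and exceptional Lie superalgebras, then
\[
\mathbf S_\alpha L_\fb(\la)\cong\begin{cases}L_\fb(s\cdot\la),&\text{if $\alpha$ is a simple root of $\fb$,}\\ L_\fb(s\cdot\la+\alpha/2)[1],&\text{if $\alpha/2$ is a simple root of $\fb$.}\end{cases}
\]
\end{prop}

\begin{proof}
Let $\eta$ be the character which agrees with $\zeta$ on the root space of $\alpha$ and vanishes on the other simple root spaces. By \eqref{eq:backelin}, $\Gamma_\eta$ kills no non-zero module in $\cO_c$ or $\cO_{sc}$. So $\Gamma_\eta^\cB$ is an equivalence on both, and we define $\mathbf S_\alpha$ by $\Gamma_\eta^\cB\mathbf S_\alpha\cong s*\Gamma^\cB_\eta$. This functor commutes with restriction to $\fk$ and with taking weight spaces for $\ker\alpha\subset\fh$. The formula for $L_\fk(\mu)$ holds because $L(\mu,\eta)\cong L(s\cdot\mu,\eta)$.

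If a vector of $\ov M$ is killed by a power of $J$, then its $\ker\alpha$-weight components lie in $\Gamma_\eta M$, by \eqref{eq:levi} for $\eta$. Hence $\Gamma_\zeta M$ consists of the vectors killed by a power of $J$ in the product of the $\ker\alpha$-weight spaces of $\Gamma_\eta M$. This description respects gradings, and gives $\Gamma^\cB\mathbf S_\alpha M\cong s*\Gamma^\cB M$.

Let $L=L_\fb(\la)$. The modules $L$ and $\mathbf S_\alpha L$ have the same $\ker\alpha$-weights. Since $\langle\la,\alpha^\vee\rangle\notin\Z$, the highest $\ker\alpha$-weight space of $L$ is a Verma module over $\mf{sl}(2)$ in the first case and over $\osp(1|2)$ in the second. Over $\mf{sl}(2)+\fh$ it is $M(\la)$, respectively $M(\la)\oplus M(\la-\alpha/2)[1]$. The corresponding space of $\mathbf S_\alpha L$ is therefore $M(s\cdot\la)$, respectively $M(s\cdot\la)\oplus M(s\cdot\la+\alpha/2)[1]$. This determines its highest weight and parity.
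\end{proof}

\begin{prop}\label{prop:adm}
For $\gamma\in\Pi_\zeta$, let $y_\gamma\in\fk$ be a root vector of weight $-\gamma$. A simple module $L\in\cO$ is admissible if and only if every $y_\gamma$ acts injectively on every module $L'$ obtained from $L$ by a finite, possibly empty, sequence of functors $\mathbf S_\alpha$.
\end{prop}

\begin{proof}
On the simple module $L'$, the element $y_\gamma$ is either injective or locally nilpotent. In the second case no $\fk$-composition factor of $L'$ is antidominant, so $\Gamma L\cong\Gamma L'=0$.

Conversely, let $\Gamma L=0$. Then there are triples $(L',\mu,\gamma)$ in which $L_\fk(\mu)$ is a $\fk$-submodule of $L'$ and $\gamma$ is a positive root of $\fl$ with $\langle\mu+\rho,\gamma^\vee\rangle\in\Z_{>0}$. Choose one with $\gamma$ of minimal height. If $\gamma$ is simple, then $y_\gamma$ is not injective on $L'$, as required.

Otherwise pick $\alpha\in\Pi_\zeta$ with $\langle\alpha,\gamma^\vee\rangle>0$, so that $s_\alpha\gamma$ is a positive root of smaller height. If $\langle\mu,\alpha^\vee\rangle\notin\Z$, the triple $(\mathbf S_\alpha L',s_\alpha\cdot\mu,s_\alpha\gamma)$ contradicts minimality. If $\langle\mu,\alpha^\vee\rangle\in\Z$, then $\langle\mu+\rho,\alpha^\vee\rangle\le0$ by minimality. Since $(s_\alpha\gamma)^\vee=\gamma^\vee-\langle\alpha,\gamma^\vee\rangle\alpha^\vee$, the triple $(L',\mu,s_\alpha\gamma)$ then contradicts minimality.
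\end{proof}

For the superalgebras in the last part of Proposition~\ref{prop:star}, odd reflections lead from any $\fb$ to a Borel subalgebra in which $\alpha$ or $\alpha/2$ is simple. So the two propositions give a finite algorithm, in terms of highest weights, for admissibility and for the orbits. For basic classical $\fg$ and non-singular $\zeta$, the category $\cN(\zeta)$ is equivalent to the category of finite-dimensional modules over the principal finite $W$-superalgebra \cite[Theorem B]{CC2}. We thus classify its simple modules at all central characters.

\subsection{Examples}

\begin{ex}
Let $\fg=\osp(1|2)\oplus\osp(1|2)$, with even simple roots $\alpha_1,\alpha_2$, and let $\zeta$ be non-singular. Take $L=L_\fb(\la)$ with $\langle\la,\alpha_i^\vee\rangle=-\hf$ for $i=1,2$. By Proposition~\ref{prop:star}, $\mathbf S_{\alpha_i}L\cong L[1]$. So $s_{\alpha_1}s_{\alpha_2}$ fixes $L$, while shifting degrees by $\hf(\alpha_1+\alpha_2)\notin Q$. Hence $R_L=R_c$ has order two, and $\Gamma L$ is the sum of two non-isomorphic simple modules.
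\end{ex}

\begin{ex}\label{ex:psl}
Let $\fg=\mf{psl}(4|4)$ and $\Pi_\zeta=\{\epsilon_1-\epsilon_2,\ \epsilon_3-\epsilon_4,\ \delta_1-\delta_2,\ \delta_3-\delta_4\}$. The Levi condition holds. Let $\fb$ be the distinguished Borel subalgebra of $\gl(4|4)$, with Weyl vector $\rho_\fb$. For $a\in\C^4$, let $L_a$ be the simple $\gl(4|4)$-module whose highest weight $\la$ satisfies $\la+\rho_\fb=\sum a_i(\epsilon_i-\delta_i)$.

The invariants of the nilradical of $\fb$ in a simple highest weight module form a line. It follows that, over $\mf{sl}(4|4)$, such modules stay simple and Verma modules keep a simple top. So $L_a$ restricts to a simple $\fg$-module, whose isomorphism class is determined by, and determines, $a$ modulo $\C(1,1,1,1)$.

Since $\la+\rho_\fb$ is orthogonal to $\epsilon_i-\delta_i$, the Verma module has an odd singular vector of weight $\la-\epsilon_i+\delta_i$; see \cite[Section 9.2]{Mu}. Thus $L_a$ and $L_{a-e_i}[1]$ lie in the same block for $\fg$, where $e_i$ is the $i$-th unit vector. Take
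\[
a=(\hf,0,\hf,0),\qquad a'=(0,\hf,0,\hf)=a-e_1-e_3+\hf(1,1,1,1).
\]
Then $L_a$ and $L_{a'}$ are non-isomorphic simple $\fg$-modules in the same block. Their weights are not integral on any coroot of $\fl$, so both are admissible. Proposition~\ref{prop:star} for $\gl(4|4)$, applied to the four roots in $\Pi_\zeta$, gives $\Gamma L_a\cong\Gamma L_{a'}$. Hence, on this block, $\Gamma$ is not a Serre quotient functor onto any full subcategory of $\cN(\zeta)$.
\end{ex}

\section{Stratified structure of $\cW(\zeta)$}\label{s:strat}

In this section $\fg$ is quasireductive. Consider a category of finite length with enough projectives, together with a partial order on its simple objects. We call it \emph{properly stratified} if, for each simple $X$, there are objects $\Delta(X)$ and $\ov\Delta(X)$ with the following properties.
\begin{itemize}
\item The projective cover of $X$ has a finite filtration with top section $\Delta(X)$, whose other sections are of the form $\Delta(X')$ with $X'>X$.
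\item The object $\Delta(X)$ is filtered by copies of $\ov\Delta(X)$.
\item The object $\ov\Delta(X)$ has top $X$, and its other composition factors are smaller than $X$.
\end{itemize}

\subsection{Standard objects and BGG reciprocity}
Let $\fm$ be the centralizer of $\fz$ in $\fg$. Then $\fm_\oa=\fl$, and the Levi condition says that $\fm=\fl$. Choose $H\in\fz$ such that $\Real\alpha(H)>0$ for $\alpha\in\Pi\setminus\Pi_\zeta$, and $\Real\theta(H)\ne0$ for all non-zero $\fz$-weights $\theta$ of $\fg$. The sign of $\Real\theta(H)$ gives a decomposition $\fg=\fu^-\oplus\fm\oplus\fu$. Let $\cW_\fm$ be the category $\cW(\zeta)$ for $\fm$. Each simple $X\in\cW_\fm$ has a single $\fz$-weight $\theta_X$. We write $X<X'$ if $\Real\theta_X(H)<\Real\theta_{X'}(H)$.

Let $K$ be induction from $\fm\oplus\fu$, and let $K^\vee$ be the $\fz$-finite part of coinduction from $\fm\oplus\fu^-$. These exact functors take $\cO(\fm)$ to $\cO$. Over $\fl$, they are given by tensoring with $U(\fu^-)$ and with the graded dual of $U(\fu)$. So they commute with $\Gamma$, by \eqref{eq:levi}. Every object of $\cW_\fm$ is a summand of some $\Gamma M$, so both functors take $\cW_\fm$ to $\cW(\zeta)$.

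For simple $X\in\cW_\fm$, put $\ov\Delta(X)=K(X)$ and $\ov\nabla(X)=K^\vee(X)$. The usual highest weight argument for $H$ shows that $\ov\Delta(X)$ has a simple top $L(X)$, and that $X\mapsto L(X)$ is a bijection on simple objects. It also shows that $L(X)$ occurs once in each of $\ov\Delta(X)$ and $\ov\nabla(X)$, and that all other composition factors are $L(X')$ with $X'<X$.

\begin{thm}\label{thm:strat}
Let $\fg$ be quasireductive and $\zeta$ arbitrary.
\begin{enumerate}
\item The category $\cW_\fm$ has enough projectives and enough injectives, and these coincide.
\item The category $\cW(\zeta)$ has enough projectives. Put $\Delta(X)=K(P_X)$, where $P_X$ is the projective cover of $X$ in $\cW_\fm$. The projective cover $P(X)$ of $L(X)$ has a finite filtration with top section $\Delta(X)$ and other sections $\Delta(X')$, $X'>X$. Moreover,
\[
(P(X):\Delta(X'))=[\ov\nabla(X'):L(X)].
\]
\item If $\fm=\fl$, then $\cW(\zeta)$ is properly stratified. If $X$ has central character $\chi_\la$, then $(\Delta(X):\ov\Delta(X))=d_\la$ and $\End\Delta(X)\cong C_\la$.
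\end{enumerate}
\end{thm}

\begin{proof}
By Kostant's theorem, $\cW_\fl$ is a direct sum of module categories of the self-injective algebras $C_\la$. Induction and coinduction from $\fl$ to $\fm$ take $\cW_\fl$ to $\cW_\fm$, by \eqref{eq:tensor}. They are adjoint to restriction, and agree up to a twist by a one-dimensional module \cite[Theorem 2.2]{BF}. So every object of $\cW_\fm$ is both a quotient and a submodule of a projective-injective object. This proves (1).

By Corollary~\ref{cor:list} for $\fk$, the modules $\Gamma P_\fk(\la)$ with $\la$ antidominant, in both parities, are projective generators of $\cW_\fk$. Hence the modules $\Ind_\fk^\fg\Gamma P_\fk(\la)$ are projective generators of $\cW(\zeta)$. By \eqref{eq:backelin}, they are filtered by modules induced from $\fl+\fn\subseteq\fm\oplus\fu$. So they are free over $U(\fu^-)$, with a basis of $\fz$-weight vectors of finitely many weights. By the graded Nakayama lemma, the same is true of the summand $P=P(X)$.

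Put $F=P/\fu^-P\in\cW_\fm$, and let $\theta$ be a weight of $F$ with $\Real\theta(H)$ maximal. Then $\fu P^\theta=0$ and $P^\theta\cong F^\theta$. The map $K(P^\theta)\to P$ is injective, with cokernel free over $U(\fu^-)$. Repeating this, we filter $P$ by the modules $K(F^\theta)$. For $Y\in\cW_\fm$, adjunction gives
\[
\Hom_\fm(F,Y)\cong\Hom_\fg(P,K^\vee Y).
\]
The right side is exact in $Y$, so $F$ is projective. Taking $Y=X'$ shows that $P_{X'}$ occurs in $F$ with multiplicity $[\ov\nabla(X'):L(X)]$. This proves (2).

If $\fm=\fl$, then $P_X$ corresponds to the free module $C_\la$, so it has $d_\la$ composition factors, all equal to $X$. Also $\End K(P_X)\cong\End P_X$, since $P_X$ is the highest $\fz$-weight space of $K(P_X)$. This proves (3).
\end{proof}

\subsection{A category which is not properly stratified}

\begin{prop}\label{prop:osp}
For $\fg=\osp(3|2)$ and non-singular $\zeta$, the category $\cW(\zeta)$ is not properly stratified for any partial order.
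\end{prop}

\begin{proof}
We work in $\cO_c$ with $c=D$, where $\Gamma$ is a Serre quotient functor. Take the Borel subalgebra with simple roots $\delta-\epsilon$ and $\epsilon$. Its Weyl vector is $\rho_\fb=\rho-\frac32\delta$. For $a,b\in\hf+\Z$, let $M(a,b)$ be the Verma module of highest weight $a\delta+b\epsilon-\rho_\fb$. Let $L(a,b)$ be its top and $P(a,b)$ its projective cover. The Casimir element shows that $a^2-b^2$ is constant on blocks.

Suppose that $L(a,b)$ is admissible, and let $P=P(a,b)$. Then $P$ is a summand of $\Ind_\fk^\fg P_\fk(\mu)$ for some antidominant $\mu$. This has two consequences. First, $P$ is injective. Its contragredient dual is then projective with the same character, so $P$ is self-dual and has socle $L(a,b)$.

Second, $P$ restricts to a sum of antidominant projective $\fk$-modules, by (c) in the proof of Theorem~\ref{thm:main}. So the product of its character with the even Weyl denominator is $W$-invariant. This product equals
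\[
\prod_\beta(e^{\beta/2}+e^{-\beta/2})\sum_{a',b'}(P:M(a',b'))\,e^{a'\delta+b'\epsilon},
\]
where $\beta$ runs over the positive odd roots. By BGG reciprocity \cite{Br}, the number $(P:M(a',b'))=[M(a',b'):L(a,b)]$ is therefore independent of the signs of $a'$ and $b'$. In particular, $a,b<0$.

It follows that the four modules $\Gamma M(\pm\hf,\pm\hf)$ have the same composition factors. These are of the form $X_k=\Gamma L(-k,-k)$, and $X_{1/2}$ occurs at most once. For $k\ge\frac32$, the module $L(-k,-k)$ has the antidominant $\fk$-composition factor of $\rho$-shifted highest weight $(\frac32-k,-k)$. The $\rho$-shifted highest weights in a $\fk$-Verma flag of $M(-\hf,-\hf)$ are
\[
(1,-\hf),\quad(0,\pm\hf),\quad(0,-\tfrac32),\quad(-1,\pm\hf),\quad(-1,-\tfrac32),\quad(-2,-\hf).
\]
By \eqref{eq:backelin}, $X_{3/2}$ occurs at most once, and no $X_k$ with $k>\frac32$ occurs.

On the other hand, $M(\hf,-\hf)$ is an extension of two modules induced from one-dimensional modules over the minimal parabolic subalgebra of $\delta-\epsilon$. Both have $\fk$-Verma flags, so $\Gamma$ kills neither. Hence each $\Gamma M(\pm\hf,\pm\hf)$ has exactly two composition factors, $X=X_{1/2}$ and $X'=X_{3/2}$.

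Let $P=P(-\hf,-\hf)$. If some $M(\pm k,\pm k)$ occurs in its Verma flag, then so does $M(-k,-k)$, which forces $k=\hf$. So the flag consists of the four modules $M(\pm\hf,\pm\hf)$, once each. Thus the projective cover $\Gamma P$ of $X$ has socle $X$. Its composition factors are $X$ and $X'$, four times each.

Assume that $\cW(\zeta)$ is properly stratified. Then $\Gamma P$ is filtered by copies of $\ov\Delta(X)$ and $\ov\Delta(X')$. Suppose that the latter does not occur. Then $\ov\Delta(X)$ embeds in $\Gamma P$, so it has both top and socle $X$. It contains $X$ only once, so it is simple. This contradicts $[\Gamma P:X']=4$.

Hence $\ov\Delta(X')$ occurs, and $X'>X$. Then $\ov\Delta(X')$ embeds in $\Gamma P$, so it contains $X$. It occurs four times, because $X'$ is not a composition factor of $\ov\Delta(X)$. Counting also the top of $\Gamma P$, we get $[\Gamma P:X]\geq5$, a contradiction.
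\end{proof}

\section{Categorification of $q$-symmetrized Fock spaces}\label{s:fock}

Let $\fg=\gl(m|n)$, with the standard Borel subalgebra $\fb$. The Levi condition holds, and we choose $H$ so that $\fb\subseteq\fl\oplus\fu$. As in \cite[Section 7]{CCM}, encode a weight $\la$ by the function $f_\la(i)=(\la+\rho_\fb,\epsilon_i)$, $1\le i\le m+n$, which now has complex values.

Fix any $\la_0\in\fh^*$ and put $\Lambda=\la_0+\sum\Z\epsilon_i$. Let $\cO_\Lambda$ consist of the modules in $\cO$ with weights in $\Lambda$ such that the weight $\la_0+\sum k_i\epsilon_i$ has parity $\sum_{i>m}k_i$. It is a sum of categories $\cO_c$. These are distinguished by the action of the identity matrix, so their cosets are pairwise non-conjugate. Let $\cW_\Lambda$ be the sum of the corresponding $\cW_c$. By Corollary~\ref{cor:list}, $\Gamma:\cO_\Lambda\to\cW_\Lambda$ is a Serre quotient functor.

Let $z_1,\dots,z_r$ represent the classes modulo $\Z$ of the values of $f_{\la_0}$. Suppose that the class of $z_j$ occurs in $m_j$ even and $n_j$ odd positions. For $\la\in\Lambda$, let $f_\la^j\in\Z^{m_j|n_j}$ be the restriction of $f_\la-z_j$ to these positions. Then $W_{[\la]}=W_1\times\dots\times W_r$, where $W_j$ is a parabolic subgroup of $\mf S_{m_j}\times\mf S_{n_j}$. The weight $\la$ is antidominant exactly when each $f^j_\la$ is antidominant for $W_j$.

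Let $\mathbb T_j$ be the $q$-symmetrized Fock space of $(m_j,n_j,W_j)$ from \cite[Section 3]{CCM}, specialized at $q=1$, and let $\phi_j$ be the symmetrizing map onto it. Its completion has monomial bases $\widetilde N_f$ and $N_f$, a canonical basis $\mathcal T_f$ and a dual canonical basis $\mathcal L_f$. By \cite[Theorem 44]{CCM}, it is isomorphic to the completed Grothendieck group of the corresponding integral Whittaker category of $\gl(m_j|n_j)$. The four bases correspond to the proper standard, standard, indecomposable tilting and simple objects, and $\Gamma$ induces $\phi_j$. Here a tilting object is one having both a $\Delta$-flag and a $\ov\nabla$-flag.

\begin{thm}\label{thm:fock}
The completed Grothendieck group of $\cW_\Lambda$ is isomorphic to the completion of $\mathbb T_1\otimes\dots\otimes\mathbb T_r$. For antidominant $\la\in\Lambda$, the proper standard, standard, indecomposable tilting and simple objects labelled by $\la$ correspond, respectively, to
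\[
\bigotimes_j\widetilde N_{f^j_\la},\qquad\bigotimes_jN_{f^j_\la},\qquad\bigotimes_j\mathcal T_{f^j_\la},\qquad\bigotimes_j\mathcal L_{f^j_\la}.
\]
Translation functors induce the action of $\mf{sl}_\infty^{\oplus r}$, and $\Gamma_\zeta$ induces $\phi_1\otimes\dots\otimes\phi_r$.
\end{thm}

\begin{proof}
Put $\fg'=\bigoplus_j\gl(m_j|n_j)$. Cheng, Mazorchuk and Wang \cite[Section 3]{CMW} construct an equivalence of highest weight categories from $\cO_\Lambda$ to the integral category $\cO$ of $\fg'$. It uses twisting functors and odd reflections to interchange neighbouring entries of $f_\la$ which are incongruent modulo $\Z$, and then the inverse of parabolic induction. After a twist by a one-dimensional module, it sends the Verma and simple modules labelled by $f_\la$ to those labelled by $(f^1_\la,\dots,f^r_\la)$.

Let $\zeta'$ be a character for $\fg'$ with $W_{\zeta'}=\prod W_j$. For $\gl(m|n)$, the module $L(\la)$ is admissible exactly when $\la$ is antidominant \cite[Theorem 1]{CC1}. So the equivalence matches $\ker\Gamma_\zeta$ with $\ker\Gamma_{\zeta'}$. By Theorem~\ref{thm:cover}, it induces an equivalence from $\cW_\Lambda$ to the integral part of $\cW(\zeta')$, compatible with the Backelin functors.

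This equivalence preserves the objects $\ov\Delta$ and $\ov\nabla$, which are the images of Verma and dual Verma modules. By Theorem~\ref{thm:strat}, $\Delta(X)$ is the largest quotient of $P(X)$ all of whose composition factors occur in $\ov\Delta(X)$. So the objects $\Delta$ are preserved too, and hence so are the tilting objects. For $\fg'$, all these objects are images of outer tensor products of modules over the summands. The statements on bases and on $\Gamma_\zeta$ now follow from \cite[Theorem 44]{CCM}.

Finally, consider the generalized eigenspaces of the Casimir tensor on the tensor product with the natural module or its dual. These functors commute with $\Gamma$. Their effect on classes of Verma modules is computed from the eigenvalues of the Casimir element, exactly as for integral weights. The functors with eigenvalues in the class belonging to $z_j$ change only $f^j_\la$, and they act on it as the Chevalley generators of $\mf{sl}_\infty$.
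\end{proof}

\begin{thebibliography}{CMW}

\bibitem[AB]{AB} J.~C.~Arias and E.~Backelin, \emph{Projective and Whittaker functors on category $\cO$}, arXiv:2007.05697.

\bibitem[B]{B} E.~Backelin, \emph{Representation of the category $\cO$ in Whittaker categories}, Int. Math. Res. Not. (1997), 153--172.

\bibitem[BF]{BF} A.~Bell and R.~Farnsteiner, \emph{On the theory of Frobenius extensions and its application to Lie superalgebras}, Trans. Amer. Math. Soc. 335 (1993), 407--424.

\bibitem[Br]{Br} J.~Brundan, \emph{Tilting modules for Lie superalgebras}, Comm. Algebra 32 (2004), 2251--2268.

\bibitem[BG]{BG} J.~Brundan and S.~Goodwin, \emph{Whittaker coinvariants for $\mathrm{GL}(m|n)$}, Adv. Math. 347 (2019), 273--339.

\bibitem[Ch]{Ch} C.-W.~Chen, \emph{Whittaker modules for classical Lie superalgebras}, arXiv:2101.08107.

\bibitem[CC1]{CC1} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker categories of quasi-reductive Lie superalgebras and quantum symmetric pairs}, arXiv:2208.08778.

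\bibitem[CC2]{CC2} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker categories of quasi-reductive Lie superalgebras and principal finite $W$-superalgebras}, arXiv:2305.05550.

\bibitem[CC3]{CC3} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker modules and representations of finite $W$-algebras of queer Lie superalgebras}, arXiv:2512.24030.

\bibitem[CCM]{CCM} C.-W.~Chen, S.-J.~Cheng and V.~Mazorchuk, \emph{Whittaker categories, properly stratified categories and Fock space categorification for Lie superalgebras}, arXiv:2203.00541.

\bibitem[CW]{CW} C.-W.~Chen and Y.~Wang, \emph{Some homological properties of Whittaker categories and finite $W$-(super)algebras}, arXiv:2612.21779.

\bibitem[CMW]{CMW} S.-J.~Cheng, V.~Mazorchuk and W.~Wang, \emph{Equivalence of blocks for the general linear Lie superalgebra}, arXiv:1301.1204.

\bibitem[CM]{CM} K.~Coulembier and V.~Mazorchuk, \emph{Primitive ideals, twisting functors and star actions for classical Lie superalgebras}, J. Reine Angew. Math. 718 (2016), 207--253.

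\bibitem[Ga]{Ga} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[Gan]{Gan} T.~Gannon, \emph{Classification of nondegenerate $G$-categories}, arXiv:2206.11247; \emph{The universal category $\cO$ and the Gelfand--Graev action}, arXiv:2309.12816.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Nil-Hecke algebras and Whittaker $\mathcal D$-modules}, in: Lie Groups, Geometry, and Representation Theory, Progr. Math. 326, Birkh\"auser, 2018.

\bibitem[GG]{GG} M.~Gorelik and D.~Grantcharov, \emph{Bounded highest weight modules over $\mf q(n)$}, Int. Math. Res. Not. (2014), 6111--6154.

\bibitem[Hu]{Hu} J.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[Ko]{Ko} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978), 101--184.

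\bibitem[Lon]{Lon} G.~Lonergan, \emph{A Fourier transform for the quantum Toda lattice}, Selecta Math. 24 (2018), 4577--4615.

\bibitem[Lo]{Lo} I.~Losev, \emph{Dimensions of irreducible modules over $W$-algebras and Goldie ranks}, arXiv:1209.1083.

\bibitem[Mc]{Mc} E.~McDowell, \emph{On modules induced from Whittaker modules}, J. Algebra 96 (1985), 161--177.

\bibitem[MS]{MS} D.~Mili\v{c}i\'c and W.~Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. 72 (1997), 503--520.

\bibitem[Mu]{Mu} I.~Musson, \emph{Lie superalgebras and enveloping algebras}, Grad. Stud. Math. 131, Amer. Math. Soc., 2012.

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

\end{thebibliography}

\end{document}
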